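\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathfrak{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\uHilb}{\mathcal{H}ilb}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
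\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\col}{col}

\title{One Hilbert function for border cactus decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buczy\'nska and Buczy\'nski proved that a point of the $r$-th cactus variety of a smooth projective toric variety is apolar to an ideal whose Hilbert function belongs to a finite, but unknown, list. We replace the list by a single function, that of $r$ general points. This works for all smooth varieties, and for homogeneous coordinate rings of all projective varieties. After adjoining variables to the Cox ring, the same kind of witness gives a necessary and sufficient condition. We show that inside the Cox ring itself no family of ideals with the generic Hilbert function characterises the Grassmann cactus varieties. Finally, we prove that the best lower bound this Hilbert function alone can certify for $m\times m\times m$ tensors is $m+(1+o(1))m^{2/3}$.
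\end{abstract}

\medskip
\noindent\textbf{keywords:} cactus varieties, border apolarity, Hilbert functions, multigraded Hilbert scheme, barriers.

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of arbitrary characteristic. Let $X$ be an irreducible quasiprojective variety of positive dimension. Fix line bundles $L_1,\dots,L_q$ on $X$ and identify $D\in\ZZ^q$ with the bundle $\bigotimes_a L_a^{D_a}$. Let
\[
 S=\bigoplus_{D\in\ZZ^q}S_D\ \subset\ \bigoplus_{D\in\ZZ^q}H^0(X,D)
\]
be a graded subalgebra with finite dimensional graded pieces. Our standing assumption is that \emph{either $X$ is smooth, or every nonzero $S_D$ is base point free}. The main example is the Cox ring of a smooth projective toric variety. Other examples are Cox rings that are not finitely generated, and the homogeneous coordinate ring of any projective variety, however singular.

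A subscheme $R\subset X$ has a homogeneous ideal $I(R)\subset S$, a Hilbert function $h_R(D)=\dim (S/I(R))_D$, and in each degree $L$ a linear span $\langle R\rangle_L=I(R)_L^\perp\subset S_L^*$. The \emph{Grassmann cactus variety} is
\[
 \cK_{r,i}(X,L)=\overline{\{[E]\mid E\subset\langle R\rangle_L\text{ for a finite }R\subset X,\ \deg R\le r\}}\subset\Gr(i,S_L^*).
\]
For $i=1$ it is the usual cactus variety. The \emph{apolar ideal} $\Ann(E)$ is the largest homogeneous ideal whose part of degree $L$ is $E^\perp$. Thus $I\subset\Ann(E)$ if and only if $I_L\subset E^\perp$. By the Hilbert function of $I$ we mean that of $S/I$, and the \emph{generic Hilbert function} is
\[
 h_r(D)=\min(r,\dim S_D).
\]

\subsection{Motivation and earlier work}

Suppose for the moment that $S$ is the Cox ring of a smooth projective toric variety. Border apolarity \cite{BB21} describes the $r$-th secant variety as the set of points apolar to an ideal in a distinguished component of the multigraded Hilbert scheme $\Hilb_{h_r}(S)$. Its weak form remembers only that the ideal has Hilbert function $h_r$. Since this function is explicit, the weak form leads to an algorithm for lower bounds on border rank \cite{CHaL}.

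Buczy\'nska and Buczy\'nski extended both forms to cactus varieties and to linear subspaces, under the name ABCD \cite[Thms~1.2, 1.4]{BB26}; see also \cite{GMR} for projective space. Each component of the Hilbert scheme of points $\uHilb_r(X)$ now contributes the Hilbert function of its general member. These functions are not known in general and need not equal $h_r$. Listing them is posed in \cite[\S4.4]{BB26} as an important problem for applications.

It is often said that weak border apolarity bounds only the border cactus rank, see \cite[\S2.2]{CHuL} and \cite[\S1.5]{Bu}. This does not follow formally from ABCD, because the algorithm excludes only ideals with Hilbert function $h_r$. Our first theorem supplies the missing step.

\subsection{Main results}

For a linear subspace $V\subset S_{D_1}\oplus\dots\oplus S_{D_p}$, let $\rk V$ be the rank, at a general point of $X$, of a matrix whose columns form a basis of $V$. We call a homogeneous ideal $I$ \emph{$r$-bounded} if for all $D_1,\dots,D_p$ and all such $V$
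\begin{equation}\label{eq:bounded}
 \dim\operatorname{im}\Bigl(V\to\bigoplus_{a=1}^p(S/I)_{D_a}\Bigr)\le r\cdot\rk V.
\end{equation}
Group actions on $S$ are always by graded automorphisms, algebraic on each $S_D$.

\begin{thm}[Weak ABCD with one Hilbert function]\label{thm:weak}
Suppose $[E]\in\cK_{r,i}(X,L)$. Then there exists a homogeneous ideal $I\subset\Ann(E)$ with Hilbert function $h_r$. Moreover, $I$ can be chosen to be the last term of a chain $I^{(1)}\supset\dots\supset I^{(r)}$ of homogeneous ideals such that:
\begin{itemize}
 \item $I^{(j)}$ has Hilbert function $h_j$,
 \item if $X$ is smooth, then $I^{(j)}$ is $j$-bounded,
 \item each $I^{(j)}$ is invariant under a given connected solvable linear algebraic group that acts on $S$ and preserves $E$.
\end{itemize}
\end{thm}

So the list in \cite[Thm~1.2]{BB26} can be reduced to one explicit function, and the toric hypothesis can be dropped. For toric $X$, any connected solvable group of automorphisms acts on the Cox ring after an extension by a torus \cite[\S4]{Cox}, so the last item applies to it.

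The chain is a version for ideals of the flag conditions in \cite{LM} and \cite[\S2.3]{CHuL}. Boundedness incorporates all linear rank methods. Indeed, if a matrix $M$ with entries in $S_L$ has rank at most $k$ on $X$, then \eqref{eq:bounded} gives $\rk M(F)\le kr$ for all $F\in I_L^\perp$. This recovers the cactus barrier of \cite{Ga,Bu}.

To obtain an equivalence we enlarge the ring. Suppose $S$ is finitely generated, by elements of degrees $D_1,\dots,D_c$, and that no nonempty sum of these degrees (with repetitions allowed) is zero. Let $X'$ be the total space of the bundle $\bigoplus_aD_a^{\oplus(r-1)}$. Its tautological sections $\beta_{a,l}$, of degree $D_a$, generate the ring
\[
 S'=S[\beta_{a,l}\mid 1\le a\le c,\ 1\le l\le r-1].
\]
The generic Hilbert function $h'_r$ of $S'$ takes the value $r$ on every $D\ne0$ with $S_D\neq0$. Let $\mathbf C_r\subset\Hilb_{h'_r}(S')$ be the closure of the set of those ideals $I(R')$, for $R'\subset X'$ of degree $r$, that have Hilbert function $h'_r$. We view $S_L^*\subset (S'_L)^*$ as the functionals vanishing on the ideal $(\beta_{a,l})$.

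\begin{thm}[ABCD with one Hilbert function]\label{thm:strong}
Let $E\subset S_L^*$ have dimension $i$. Then $[E]\in\cK_{r,i}(X,L)$ if and only if there exists $[I]\in\mathbf C_r$ with $E\subset I_L^\perp$. If a connected solvable linear algebraic group acts on $S$ and compatibly on $X$ and the bundles $L_a$, and preserves $E$, then $I$ can be chosen invariant.
\end{thm}

Enlarging the ambient space is the idea behind unrestrictions of tensors, developed for Segre varieties by Jagie\l\l a and Jelisiejew \cite{JJ} following an observation of Buczy\'nski.

One would prefer the exact analogue of border apolarity, in which the witnesses form a subset of $\Hilb_{h_r}(S)$ and no variables are added. In the generality of \cite{BB26}, that is for linear subspaces, this is impossible.

\begin{thm}\label{thm:no}
Let $X=\PP^1\times\PP^n$ with $n$ even and sufficiently large, and let $S$ be its Cox ring. There exists $r$ such that the following holds for each $L=\cO(1,d)$ with $d\ge r$. There is no subset $\mathbf Z\subset\Hilb_{h_r}(S)$ such that all linear subspaces $E\subset S_L^*$ satisfy
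\[
 [E]\in\cK_{r,\dim E}(X,L)\iff I\subset\Ann(E)\text{ for some }[I]\in\mathbf Z.
\]
\end{thm}

Thus no further conditions on the ideal can turn Theorem~\ref{thm:weak} into an equivalence. We do not decide whether a set $\mathbf Z$ exists if one asks only about $\dim E=1$. It cannot be the whole $\Hilb_{h_r}(S)$, as our last theorem shows in a sharp form.

\begin{thm}\label{thm:tensors}
Let $S$ be the Cox ring of $(\PP^{m-1})^3$. Let $w(m)$ be the least $r$ such that for every $T\in\kk^m\otimes\kk^m\otimes\kk^m$ some homogeneous ideal $I\subset\Ann(T)$ has Hilbert function $h_r$. Then
\[
 m+m^{2/3}-O(m^{1/3})\le w(m)\le m+m^{2/3}+O(m^{1/2}).
\]
\end{thm}

Conner, Huang and Landsberg \cite[\S2.5]{CHuL} showed that the tests of total degree three can always be passed for $r=m+(1+o(1))(2m)^{2/3}$. (The exponent $\frac13+\varepsilon$ printed in the arXiv version should read $\frac23+\varepsilon$.) Our upper bound extends their construction to all degrees and improves the constant, and the lower bound shows that this constant is optimal. Individual tensors for which the weak form is insufficient appear in \cite{Ma}.

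By contrast, Strassen's matrix \cite{St} has rank $2$ on the Segre variety and rank $3m$ at a general tensor. Hence a general tensor has an $r$-bounded apolar ideal only if $r\ge 3m/2$. So the necessary condition in Theorem~\ref{thm:weak} is considerably stronger than the Hilbert function condition alone.

\section{Ideals with the generic Hilbert function}

In this section we prove Theorem~\ref{thm:weak}. If a scheme imposes too few conditions in some degree, we add general points in that degree. The deficit does not increase with the degree, so the resulting spaces form an ideal.

\subsection{Moving a scheme}

The following lemma is due to Buczy\'nski \cite[\S3]{Bu}. We include a short proof.

\begin{lemma}\label{lem:move}
If $X$ is smooth and $U\subset X$ is open and dense, then $\cK_{r,i}(X,L)=\cK_{r,i}(U,L)$.
\end{lemma}
\begin{proof}
Let $\iota\colon R\hookrightarrow X$ have degree at most $r$. The variety $\mathcal M$ of morphisms $R\to X$ is irreducible: \'etale coordinates show that it is a product of affine space bundles over $X$, one for each point of $R$. For $f\in\mathcal M$ let $N_f=I(f(R))_L$ be the kernel of $S_L\to H^0(R,f^*L)$. On a dense open subset of $\mathcal M$ we have $f(R)\subset U$, and $f\mapsto N_f$ is a morphism to a Grassmannian. The closure of its graph contains a point $(\iota,N)$, and $N\subset N_\iota$ since this is a closed condition. Thus $\langle R\rangle_L\subset N^\perp$, and $N^\perp$ is a limit of spans of subschemes of $U$. Every $i$-dimensional subspace of such a limit belongs to $\cK_{r,i}(U,L)$.
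\end{proof}

\subsection{Adding points degree by degree}

Fix a finite set $\Lambda\subset\ZZ^q$. A \emph{$\Lambda$-chain} is a collection of subspaces $I^{(1)}_D\supset\dots\supset I^{(r)}_D$ of $S_D$, for $D\in\Lambda$, such that $I^{(j)}_D$ has codimension $h_j(D)$ and $S_{D'-D}\cdot I^{(j)}_D\subset I^{(j)}_{D'}$ for all $D,D'\in\Lambda$.

\begin{lemma}\label{lem:pad}
Let $U\subset X$ be open and dense and let $R\subset U$ have degree $r$. Suppose that each nonzero $S_{D'-D}$ with $D,D'\in\Lambda$ contains a section invertible on $R$. Then there exists a $\Lambda$-chain such that:
\begin{enumerate}
 \item $I^{(r)}_D\subset I(R)_D$ for all $D\in\Lambda$;
 \item $I^{(j)}$ satisfies \eqref{eq:bounded}, with $j$ in place of $r$, whenever $D_1,\dots,D_p\in\Lambda$ and $V$ is the column span of a matrix whose nonzero minors vanish nowhere on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose subschemes $R_1\subset\dots\subset R_r=R$ with $\deg R_j=j$, and put $\delta_j(D)=j-h_{R_j}(D)$. Choose $p_1,\dots,p_r\in U$ successively so that $p_1,\dots,p_l$ impose $\min(l,\dim I(R_j)_D)$ conditions on $I(R_j)_D$, for all $j$, $l$ and $D\in\Lambda$. Each step requires only finitely many nonempty open conditions. Define
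\[
 I^{(j)}_D=\{\Theta\in I(R_j)_D\mid \Theta(p_l)=0\text{ for all }l\le\delta_j(D)\}.
\]
This space has codimension $\min(j,\dim S_D)$, and (i) holds. The spaces are nested because $h_{R_{j+1}}\le h_{R_j}+1$, that is $\delta_{j+1}\ge\delta_j$. If $S_{D'-D}\neq0$, then multiplication by a section invertible on $R$ embeds $(S/I(R_j))_D$ into $(S/I(R_j))_{D'}$. So $\delta_j(D')\le\delta_j(D)$, and $S_{D'-D}\cdot I^{(j)}_D\subset I^{(j)}_{D'}$.

To prove (ii), fix $j$ and order the rows so that $\delta_j(D_1)\ge\dots\ge\delta_j(D_p)$. Let $\mathcal B$ be the set of rows that are independent of the preceding rows over the fraction field of $S$. Then $|\mathcal B|=\rk V$. For $a\notin\mathcal B$, Cramer's rule gives a nonzero minor $\mu$ and homogeneous elements $\mu_b\in S$ with
\[
 \mu v_a=\sum_{b\in\mathcal B,\ b<a}\mu_bv_b\qquad\text{for all }v\in V.
\]
Suppose $v_b\in I^{(j)}_{D_b}$ for all $b\in\mathcal B$. Then the right hand side vanishes on $R_j$ and, by our ordering, at every $p_l$ with $l\le\delta_j(D_a)$. Since $\mu$ is invertible on $U$, we get $v_a\in I^{(j)}_{D_a}$. Hence the image in \eqref{eq:bounded} embeds into $\bigoplus_{b\in\mathcal B}S_{D_b}/I^{(j)}_{D_b}$, which has dimension at most $j\rk V$.
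\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $\Lambda$ be finite and contain $L$. Let $Y_\Lambda$ be the set of $\Lambda$-chains. If $X$ is smooth, we require in addition that each $I^{(j)}$ satisfies \eqref{eq:bounded}, with $j$ in place of $r$, for all $V$ with degrees in $\Lambda$. Then $Y_\Lambda$ is closed in a product of Grassmannians, and by Noetherianity finitely many $V$ suffice to define it. Let $Y_\Lambda(E)\subset Y_\Lambda$ be given by $I_L^{(r)}\subset E^\perp$. The set of $[E]$ with $Y_\Lambda(E)\ne\emptyset$ is closed, as $Y_\Lambda$ is projective.

We claim this set contains $\cK_{r,i}(X,L)$. If $X$ is smooth, choose a nonzero section in each nonzero $S_{D'-D}$ with $D,D'\in\Lambda$. Let $U$ be the locus where these sections and all nonzero minors for our finitely many $V$ are invertible. The claim follows from Lemmas~\ref{lem:move} and~\ref{lem:pad}. In the base point free case, Lemma~\ref{lem:pad} applies to every $R$ with $U=X$.

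Now fix $[E]\in\cK_{r,i}(X,L)$. The given group acts on $Y_\Lambda(E)$, since automorphisms of $S$ preserve ranks of matrices. By Borel's fixed point theorem \cite[Thm~10.4]{Bo} the fixed locus $Y'_\Lambda$ is nonempty. Exhaust $\ZZ^q$ by finite sets $\Lambda_1\subset\Lambda_2\subset\dotsb$ containing $L$. For each $a$, the images of $Y'_{\Lambda_b}\to Y'_{\Lambda_a}$, $b\ge a$, form a descending sequence of nonempty closed sets. So they stabilise, and the stable images surject onto one another. A compatible sequence of their points is the required chain of ideals.
\end{proof}

\begin{cor}
For the Cox ring of a smooth projective toric variety, the natural map $\Hilb_{h_r}(S)\to\uHilb_r(X)$ is surjective.
\end{cor}
\begin{proof}
Given $R$, choose $L$ such that $h_R(L)=r$ and $I(R)_L$ cuts out $R$. Theorem~\ref{thm:weak} for $E=\langle R\rangle_L$ gives $I$ with $I_L=I(R)_L$. Its zero scheme has degree $r$ and is contained in $R$.
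\end{proof}

\section{Adding variables}

In this section we prove Theorem~\ref{thm:strong}. The ring $S'$ is a quotient of a positively graded polynomial ring, so $\Hilb_{h'_r}(S')$ is projective \cite{HS}.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
The set of $[E]$ that have a witness in $\mathbf C_r$ is closed. So for the direct implication we may assume $E\subset\langle R\rangle_L$ with $\deg R=r$. By Lemma~\ref{lem:move} or by base point freeness, we may also assume that there are sections $\sigma_a\in S_{D_a}$ invertible on $R$.

Choose a basis $1,u_1,\dots,u_{r-1}$ of $H^0(\cO_R)$. For $s\in\kk$ lift $R$ to $R_s\subset X'$ by setting $\beta_{a,l}=su_l\sigma_a$. If $D\ne0$ and $S_D\ne0$, then some nonempty product $\sigma$ of the $\sigma_a$ has degree $D$. Replacing one factor $\sigma_a$ by $\beta_{a,l}$ gives a section that restricts to $su_l\sigma$. Hence $I(R_s)$ has Hilbert function $h'_r$ for $s\neq0$. The limit $I=\lim_{s\to0}I(R_s)$ belongs to $\mathbf C_r$ and is contained in $I(R_0)=I(R)+(\beta_{a,l})$. Thus $E\subset I_L^\perp$.

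Conversely, consider the Grassmannian bundle over $\mathbf C_r$ of pairs $(I,E')$ with $E'\subset I_L^\perp$ and $\dim E'=i$. Restriction of functionals from $S'_L$ to $S_L$ defines a morphism to $\Gr(i,S_L^*)$ on the open set where it is injective on $E'$. The pairs with $I=I(R')$ are dense. They are mapped into $\cK_{r,i}(X,L)$, because $I(R')\cap S$ is the ideal of the image of $R'$ in $X$. So the whole open set is mapped there. A pair $(I,E)$ with $E\subset S_L^*$ lies in this open set and is mapped to $[E]$.

Finally, the group acts on $X'$ and on $S'$, fixing the $\beta_{a,l}$. It preserves the projective set of witnesses for $E$, and Borel's theorem applies.
\end{proof}

\begin{rem}
For the Cox ring of a smooth projective toric variety, the ideals $I(R')$ used to define $\mathbf C_r$ are exactly the points of $\Hilb_{h'_r}(S')$ that are saturated with respect to the irrelevant ideal of $X$. Saturation is an open condition \cite{JM}. Therefore $\mathbf C_r$ is the union of the irreducible components that contain a saturated ideal.
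\end{rem}

\section{No criterion inside the Cox ring}

In this section we prove Theorem~\ref{thm:no}. We construct a scheme $R\subset\PP^1\times\PP^n$ of degree $r$ whose span is not contained in any limit of $r$-dimensional spans of schemes of degree $r$. Throughout, $P=\kk[y_1,\dots,y_n]$ has the standard grading and $\fm=(y_1,\dots,y_n)$. The integer $n$ is even and large, and implied constants are absolute.

\subsection{Two counting lemmas}

\begin{lemma}\label{lem:general}
Consider a family, depending on at most $\phi$ parameters, of subspaces $Y$ of dimension at most $\sigma$ in a vector space. A general subspace $H$ of codimension $c>\sigma$ satisfies $\dim(H\cap Y)\le\phi/(c-\sigma)$ for all $Y$ in the family.
\end{lemma}
\begin{proof}
For fixed $Y$, the Schubert condition $\dim(H\cap Y)\ge x$ has codimension at least $x(c-\sigma)$. If this exceeds $\phi$, the incidence variety does not dominate the Grassmannian.
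\end{proof}

The next lemma gives two standard weak forms of Macaulay's bound. We use the Loomis--Whitney inequality \cite{LW}: a finite set $\Sigma\subset\ZZ^{d+1}$ satisfies $|\Sigma|^d\le\prod_a|\pi_a(\Sigma)|$, where $\pi_a$ forgets the $a$-th coordinate.

\begin{lemma}\label{lem:growth}
Over any field and for any number $n$ of variables:
\begin{enumerate}
 \item If $U$ is a subspace of the degree $d$ part of a graded free $P$-module generated in nonnegative degrees, then $\dim P_1U\ge\frac{n+d}{d+1}\dim U$. In particular, for a graded quotient $N$ of $P^{\oplus\sigma}$ the ratio $\dim N_d/\dim P_d$ does not increase with $d$.
 \item If $U\subset P_d$ has codimension $j$ and $d\ge1$, then $P_1U\subset P_{d+1}$ has codimension at most $j^{(d+1)/d}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Passing to leading terms, we may assume $U$ is spanned by monomials. In (i) we may treat each free summand separately, since $\frac{n+d}{d+1}=\dim P_{d+1}/\dim P_d$ does not increase with $d$. Give a pair $(u,uy_a)$ of monomials the weight $\deg_{y_a}(uy_a)$. The total weight is $n+d$ at each monomial of degree $d$, and $d+1$ at each monomial of degree $d+1$. This proves (i). For (ii), write the monomials outside $P_1U$ as nondecreasing sequences of indices and apply the Loomis--Whitney inequality.
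\end{proof}

\subsection{Construction of the scheme}

Let $P'$ and $P''$ be the polynomial rings in the first and in the last $n/2$ variables. By a theorem of Hochster and Laksov \cite{HL}, the multiplication $P'_1\otimes W\to P'_4$ has maximal rank for a general subspace $W\subset P'_3$ of any given dimension. Fix such a $W$ with $\dim W=\dim P_2$. As $n$ is large, this multiplication is injective, and hence so is $P_1\otimes W\to P_4$. Fix also a linear isomorphism $\tau\colon P_2\to W$, and set
\begin{align*}
 A^\circ&=P[t]\big/\bigl((t^3)+(tb-\tau(b)\mid b\in P_2)+(t,y_1,\dots,y_n)^5\bigr),\\
 Q^\circ&=\Bigl\{\sum y_a\tau(b_a)\Bigm| b_a\in P_2,\ \sum y_ab_a=0\Bigr\}\subset P_1W.
\end{align*}
With $\deg t=1$, the algebra $A^\circ$ has no relations of degree at most $2$, and
\[
 A^\circ_3=P_3\oplus t^2P_1,\qquad A^\circ_4=P_4/Q^\circ.
\]
Indeed, in degree $4$ the relations $t(tb-\tau(b))$ eliminate exactly $t^2P_2$, while the relations $y_a(tb-\tau(b))$ eliminate $tP_3$ and leave $Q^\circ$. We note three facts.
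\begin{itemize}
 \item $\dim Q^\circ=O(n^3)$.
 \item Multiplication by $t$ is an isomorphism $P_3\to P_1W/Q^\circ$, by the choice of $W$.
 \item The ideals $(W)$ and $(P''_2)$ of $P$ have zero intersection in degrees at most $4$.
\end{itemize}

Put $f=\dim P_4$ and $k=\lfloor f/2\rfloor$. Let $Q\subset P_4$ be a general subspace of codimension $k$ containing $Q^\circ$. Define
\[
 \fb=Q+\fm^5,\qquad B=P/\fb,\qquad A=A^\circ/(Q),\qquad R=\Spec A\subset\Af^1\times\Af^n,
\]
and let $r=\dim A=k+O(n^3)$. Then $B$ is a subalgebra of $A$ of codimension $e=2n+2$. Let $\mathcal Z\subset P_{\le4}$ be the closure of the cone $\{bu+b'u'\mid b,b'\in P''_2,\ u,u'\in P_{\le2}\}$.

\begin{lemma}\label{lem:Q}
For general $Q$ the following hold.
\begin{enumerate}
 \item If $\fc\subset\fb$ is an $\fm$-primary ideal and $j=\dim\fb/\fc\le3n^{5/2}$, then $\dim\fm^5/\fm\fc\le3j^{5/4}$.
 \item If $\fu\supset\fm^4$ is an ideal and $j=\dim\fu/\fm^4\le n^{5/2}$, then $\dim(\fm\fu+\fb)/\fb\ge nj/9$.
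 \item If $0\ne\Theta\in P[t]_{\le2}$ and $0\neq b\in P''_2$, then $\Theta b\ne0$ in $A$. Moreover, $\mathcal Z\cap\fb=\{0\}$.
 \item If $\ell\le r$ and an irreducible component of $\uHilb_\ell(\PP^n)$ has a member containing $\Spec B$, then its dimension is at least $k(f-k-\dim Q^\circ)-er$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) and (ii) we may assume the ideals are homogeneous, by passing to the ideals of lowest degree forms.

(i) For a subspace $\Gamma\subset P_5^*$ let $\partial\Gamma\subset P_4^*$ be the span of its contractions by linear forms. We first count the spaces $\partial\Gamma$ of a given dimension $\sigma\le7n^{5/2}$. Each is spanned by the contractions of some $\sigma$ elements of $P_5^*$. The kernel $N$ of the resulting surjection $P_1^{\oplus\sigma}\to\partial\Gamma$ depends on at most $n\sigma^2$ parameters. The $\sigma$-tuples annihilated by a given $N$ form the dual space of $(P^{\oplus\sigma}/PN)_5$, of dimension at most $\frac\sigma n\dim P_5$ by Lemma~\ref{lem:growth}(i). In total there are at most $(\frac15+o(1))f\sigma$ parameters. Now $Q^\perp$ is a general subspace of $(Q^\circ)^\perp$ of codimension $(\frac12-o(1))f$. Lemma~\ref{lem:general}, applied to the spaces $\partial\Gamma\cap(Q^\circ)^\perp$, gives
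\begin{equation}\label{eq:half}
 \dim(Q^\perp\cap\partial\Gamma)\le\tfrac12\dim\partial\Gamma\qquad\text{whenever }\dim\partial\Gamma\le7n^{5/2}.
\end{equation}

Let $j_d=\dim\fb_d/\fc_d$ and $\Gamma_0=(P_1\fc_4)^\perp$. For $\Gamma\subset\Gamma_0$ we have $\partial\Gamma\subset\fc_4^\perp$, and $Q^\perp$ has codimension $j_4$ in $\fc_4^\perp$. By \eqref{eq:half}, if $\dim\partial\Gamma\le7n^{5/2}$, then in fact $\dim\partial\Gamma\le2j_4\le6n^{5/2}$. Adding one vector to $\Gamma$ increases $\dim\partial\Gamma$ by at most $n$, so induction gives $\dim\partial\Gamma_0\le2j_4$. By Lemma~\ref{lem:growth}(ii) we get $\dim\Gamma_0\le(2j_4)^{5/4}$, and for $d\ge5$ the codimension of $P_1\fc_d$ is at most $j_d^{5/4}$. Summing over the degrees proves (i).

(ii) In degrees $d\le2$, Lemma~\ref{lem:growth}(i) gives $\dim P_1\fu_d\ge\frac n3\dim\fu_d$, and $\fb_{d+1}=0$. It remains to consider $U=\fu_3$. The image of $P_1(U\cap W)$ in $P_1W/Q^\circ$ is $tP_1\tau^{-1}(U\cap W)$, of dimension at least $\frac n3\dim(U\cap W)$. Since $P/(W)$ is a free $P''$-module, the image of $P_1U$ in $P_4/P_1W$ has dimension at least $\frac n8\dim U/(U\cap W)$. So the image of $P_1U$ in $P_4/Q^\circ$ has dimension between $\frac n8\dim U$ and $n^{7/2}$. It depends on at most $n^3\dim U$ parameters. By Lemma~\ref{lem:general} it meets $Q/Q^\circ$ in dimension $O(\dim U/n)$, which proves (ii).

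(iii) We may assume $\Theta$ is homogeneous. We first show $\Theta b\ne0$ in $A^\circ$. If $t$ does not divide $\Theta$, reduce modulo $t$ and use the third fact above. If $\Theta$ is a scalar multiple of $t$, use $tb=\tau(b)$. Otherwise $\Theta=t(a+\lambda t)$ with $a\in P_1$, and $\Theta b=t(ab+\lambda\tau(b))$ is nonzero by the second and third facts. Also $\mathcal Z\cap Q^\circ=\{0\}$, since $\mathcal Z\subset(P_2'')$. The products $\Theta b$ of degree $4$ and the nonzero elements of $\mathcal Z\cap P_4$ thus give a family of lines in $P_4/Q^\circ$ with $O(n^2)$ parameters. By Lemma~\ref{lem:general}, none of them lies in $Q/Q^\circ$.

(iv) The subschemes of degree $\dim B=r-e$ of a fixed scheme of degree $\ell\le r$ depend on at most $er$ parameters. The spaces $Q$ depend on $k(f-k-\dim Q^\circ)$ parameters. So a component violating the bound accounts only for a proper closed set of spaces $Q$, and there are finitely many components.
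\end{proof}

\subsection{Deformations stay almost local}

Let $\fo$ be a complete discrete valuation $\kk$-algebra with residue field $\kk$ and fraction field $K$. The limit of a subspace of $K[y]$ or $K[y,t]$ is the reduction of its elements with coefficients in $\fo$. The next proposition starts from a dimension count in the manner of Iarrobino \cite{Ia}.

\begin{prop}\label{prop:local}
Let $\Spec B_K\subset\Af^n_K$ be a scheme of degree at most $r$, supported at $K$-points, whose flat limit in $\PP^n$ contains $\Spec B$. Then there is a $K$-point $p$ specialising to the origin such that $\dim_K\fm_p^5B_K=O(n^{5/4})$.
\end{prop}
\begin{proof}
The part of the scheme that does not specialise to the origin has degree at most $e$, and we discard it. Write $B_K=K[y]/\fb_K$, and denote colength by $\col$. For ideals whose support specialises to the origin, taking limits preserves colengths and inclusions.

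The tangent space $\Hom(\fb_K,B_K)$ to the Hilbert scheme has dimension at most $r\max_p\dim\fb_K/\fm_p\fb_K$, where $p$ runs over the support. By Lemma~\ref{lem:Q}(iv), some $p$ satisfies $\dim\fb_K/\fm_p\fb_K\ge f-k-O(n^3)$. Translate $p$ to the origin, which does not change the limit. Since $\dim B+f-k=\col\fm^5$, we obtain
\begin{equation}\label{eq:lower}
 \col(\fm\fb_K)\ge\col\fm^5-O(n^3).
\end{equation}

For $0\le l\le n$ put
\[
 \fq_l=(y_{l+1},\dots,y_n)+\fm^4,\qquad \fc^{l}=\fb_K\cap\fq_l,\qquad j_l=\dim\fb_K/\fc^{l}.
\]
Then $j_0=0$, $j_{l+1}\le j_l+n^2$ and $j_l\le(l+1)^3$. The limit of $\fc^l$ has codimension at most $j_l+e$ in $\fb$, and $\lim(\fm\fc^l)\supset\fm\lim\fc^l$. So Lemma~\ref{lem:Q}(i) gives
\begin{equation}\label{eq:upper}
 \col(\fm\fc^l)\le\col\fm^5+3(j_l+e)^{5/4}\qquad\text{if }j_l\le2n^{5/2}.
\end{equation}
Consider the image of $\fb_K$ in $K[y]/(y_{l+1},\dots,y_n)$. Its lowest degree forms of degree at most $3$ span a space of dimension $j_l$. By Lemma~\ref{lem:growth}(i), the image of $\fm\fb_K$ in $K[y_1,\dots,y_l]/\fm^5$ has dimension at least $lj_l/4$. The image of $\fm\fc^l$ there is zero. Combining this with \eqref{eq:lower} and \eqref{eq:upper},
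\[
 lj_l/4\le3(j_l+e)^{5/4}+O(n^3)\qquad\text{if }j_l\le2n^{5/2}.
\]
If $j_n\ge n^{5/2}$, then some $j_l$ lies between $n^{5/2}$ and $2n^{5/2}$, and $l\ge n^{5/6}-1$. The left hand side is then of order at least $n^{10/3}$ and the right hand side is $O(n^{25/8})$, a contradiction. Hence $j:=j_n<n^{5/2}$.

The space $\fm^5B_K$ is a quotient of $\fm^5/\fm\fc^n$, so \eqref{eq:upper} bounds it from above. For a lower bound let $\fu=\lim(\fb_K+\fm^4)$, so that $\dim\fu/\fm^4=j$. The limit of $\fb_K+\fm^5$ contains $\fm\fu+\lim\fb_K$, and $\lim\fb_K\subset\fb$. By Lemma~\ref{lem:Q}(ii),
\[
 nj/9\le\dim(\fm\fu+\fb)/\fb\le\dim\fm^5B_K\le3(j+e)^{5/4}.
\]
For large $n$ this excludes $e\le j<n^{5/2}$. So $j<e$ and the claim follows.
\end{proof}

\subsection{The span cannot be completed}

\begin{prop}\label{prop:span}
Let $X=\PP^1\times\PP^n$ and $L=\cO(1,d)$ with $d\ge r$. Then no $[E']\in\cK_{r,r}(X,L)$ satisfies $\langle R\rangle_L\subset E'$.
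\end{prop}
\begin{proof}
Identify $S_L$ with $P_{\le d}\oplus tP_{\le d}$, and suppose $E'$ exists. By Lemma~\ref{lem:move}, for a suitable $\fo$ it is the limit of the span of a scheme $\Spec A_K\subset\Af^{n+1}_K$ of degree $r$. After extending $K$, this scheme is supported at $K$-points. The map $S_L\otimes K\to A_K$ is surjective, and
\begin{equation}\label{eq:reduce}
 \text{an element of $S_L\otimes\fo$ that is zero in $A_K$ reduces to zero in $A$.}
\end{equation}
Let $B_K\subset A_K$ be the image of $K[y]$, so that $A_K=B_K+tB_K$. A subscheme of $\PP^n$ of degree at most $d$ imposes independent conditions on forms of degree $d$ and is cut out by such forms. Thus \eqref{eq:reduce} shows that the flat limit of $\Spec B_K$ contains $\Spec B$. In particular, $\dim A_K/B_K\le e$. Apply Proposition~\ref{prop:local} and translate $p$ to the origin, which preserves \eqref{eq:reduce}. Then $c:=\dim\fm^5B_K=O(n^{5/4})$.

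\paragraph{Centring $t$.}
The space $C_1=\{b\in P''_2\otimes K\mid tb\in B_K\}$ has dimension at least $n^2/8-e$. Choose a linear map $b\mapsto u_b\in P_{\le2}\otimes K$ on $C_1$ such that $tb-u_b\in\fm^3B_K$. Fix a nonzero $b_0\in C_1$ and consider the linear map
\[
 C_1\to P_{\le4}\otimes K,\qquad b\mapsto bu_{b_0}-b_0u_b=b(u_{b_0}-tb_0)-b_0(u_b-tb).
\]
The classes of its values lie in $\fm^5B_K$. A nonzero value can be rescaled so that it reduces to a nonzero element of $\mathcal Z$. By \eqref{eq:reduce} and Lemma~\ref{lem:Q}(iii), its class in $B_K$ is then nonzero. Hence the kernel $C_2$ of the map has codimension at most $c$ in $C_1$.

Since $\dim C_2>n$, some quadric in $C_2$ is coprime to $b_0$. So $b_0$ divides $u_{b_0}$, that is $u_{b_0}=t_0b_0$ with $t_0\in K$. It follows that $u_b=t_0b$ for all $b\in C_2$, and therefore
\[
 (t-t_0)C_2\subset\fm^3B_K.
\]

\paragraph{A quadratic relation.}
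In $A_K$ we can write $t^2=u+v(t-t_0)$ with $u,v\in K[y]$. Truncating $u$ and $v$, define the nonzero polynomial
\[
 \Theta=t^2-u_{\le2}-v_{\le1}(t-t_0)\in K[y,t]_{\le2}.
\]
Its class lies in $\fm^3B_K+\fm^2(t-t_0)B_K$, so $\Theta C_2\subset\fm^5B_K$. Thus $C_3=\{b\in C_2\mid\Theta b=0\text{ in }A_K\}$ has dimension at least $n^2/8-e-2c>e$. Rescale $\Theta$ so that it has coefficients in $\fo$ and nonzero reduction $\bar\Theta$. Write $\Theta=\lambda t^2+\theta$, with $\theta$ of degree at most one in $t$.

\paragraph{Passing to the limit.}
Consider the polynomials $tb-w$, with $b\in C_3$ and $w\in P_{\le d}\otimes K$, that are zero in $A_K$. They form a space of dimension
\[
 \dim C_3+\dim P_{\le d}-\dim B_K>\dim P_{\le d}-\dim B.
\]
Its limit has the same dimension and is zero in $A$, so it is not contained in $P_{\le d}$. Hence some such $tb-w$ has coefficients in $\fo$ and $\bar b\ne0$. The polynomial $\lambda tw+\theta b\in S_L\otimes\fo$ equals $\Theta b=0$ in $A_K$. By \eqref{eq:reduce}, in $A$ we have both $\bar w=t\bar b$ and $\bar\lambda t\bar w+\bar\theta\bar b=0$. So $\bar\Theta\bar b=0$ in $A$, contradicting Lemma~\ref{lem:Q}(iii).
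\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Suppose $\mathbf Z$ exists. The equivalence for $E=\langle R\rangle_L$ gives $[I]\in\mathbf Z$ with $E\subset E':=I_L^\perp$. We have $\dim E'=h_r(L)=r$ and $I\subset\Ann(E')$. The equivalence for $E'$ now gives $[E']\in\cK_{r,r}(X,L)$, which contradicts Proposition~\ref{prop:span}.
\end{proof}

\section{Case of tensors}

In this section $X=(\PP^{m-1})^3$, $L=(1,1,1)$ and $S_L^*=V_1\otimes V_2\otimes V_3$. Theorem~\ref{thm:tensors} is the combination of the two propositions below.

\subsection{Every tensor passes the test early}

\begin{prop}
Let $m$ be large and $r=m+\lceil m^{2/3}+4\sqrt m\rceil$. For every tensor $T$ there is a homogeneous ideal $I\subset\Ann(T)$ with Hilbert function $h_r$.
\end{prop}
\begin{proof}
Put $\kappa=\lceil r^{1/3}\rceil$ and $\nu=\lceil\sqrt{2r}\rceil$. Then $\kappa,\nu\le m$ and $\kappa^2+2\nu\le r-m$. Denote the variables of the graded dual of $S$ by $x_a,y_a,z_a$ with $0\le a<m$, and set $x_0=y_0=z_0=1$. The monomial basis of $S_D^*$ then consists of the monomials of multidegree at most $D$, which we call \emph{$D$-admissible}.

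Let $\Omega$ consist of the monomials $x_ay_bz_c$ with $0\le a,b,c<\kappa$, and $x_ax_b$, $y_ay_b$, $z_az_b$ with $0\le a,b<\nu$. This set is closed under taking divisors. List all monomials so that divisors precede their multiples, $\Omega$ is an initial segment, and the list begins with $1,x_1,y_1,z_1,x_1^2,y_1^2,z_1^2$.

Let $T_D=\Ann(T)_D^\perp$. It is zero unless $D\le L$, its dimension is at most $m$, and $\dim T_L\le1$. Let $\Sigma_D$ be the longest initial segment of the $D$-admissible monomials for which $E_D=T_D+\langle\Sigma_D\rangle$ has dimension at most $r$. Then $\dim E_D=h_r(D)$. It suffices to show that $\bigoplus_D E_D$ is closed under contraction by variables, and to take $I_D=E_D^\perp$.

Let $D'$ be $D$ plus a unit vector. We may assume $D$ has total degree at least $2$, since otherwise $E_D=S_D^*$. Then $\Omega$ contains at least $r$ monomials that are $D'$-admissible, so $\Sigma_{D'}\subset\Omega$. The $D$-admissible members of $\Sigma_{D'}$ form an initial segment $\Sigma'$ of the $D$-admissible monomials. Every nonzero contraction to degree $D$ of a member of $\Sigma_{D'}$ divides that member, so it lies in $\Sigma'$. Thus we only need $|\Sigma'|\le r-\dim T_D$. There are three cases.
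\begin{itemize}
 \item If $D\not\le L$, then $T_D=0$ and $|\Sigma'|\le|\Sigma_{D'}|\le r$.
 \item If $D=L$, then $\Sigma_{D'}$ has $r$ elements and contains one of $x_1^2,y_1^2,z_1^2$. So $|\Sigma'|\le r-1$.
 \item If $D$ is a permutation of $(1,1,0)$, then $|\Sigma'|\le\kappa^2+2\nu\le r-m$.\qedhere
\end{itemize}
\end{proof}

\subsection{A general tensor does not pass it earlier}

\begin{prop}
If $T$ is general and a homogeneous ideal $I\subset\Ann(T)$ has Hilbert function $h_r$, then $r\ge m+m^{2/3}-O(m^{1/3})$.
\end{prop}
\begin{proof}
Write $r=m+e$. We have $e\ge0$ since $T$ is concise, and we may assume that $e\le m^{2/3}$ and $m$ is large. Put $\rho=3e+4$. We claim that for each $T'\in I_L^\perp$ there is $\lambda\in\kk$ such that all three flattenings of $T'-\lambda T$ have rank at most $\rho$.

The space $I_{(0,1,1)}^\perp$ contains $T'(V_1^*)$, and it contains $T(V_1^*)$ with codimension $e$. So there are an endomorphism $\phi_1$ of $V_1$ and an $e$-dimensional subspace $V_1'\subset V_1$ with $T'-\phi_1T\in V'_1\otimes V_2\otimes V_3$. Define $\phi_2$ and $V_2'$ similarly. Then $T(V_3^*)$ lies in the kernel of the map
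\[
 \Phi\colon V_1\otimes V_2\to V_1/V_1'\otimes V_2/V_2'
\]
induced by $\phi_1\otimes1-1\otimes\phi_2$. For fixed $\Phi$ this is a condition of codimension $m\rk\Phi$ on $T$, and $\Phi$ depends on at most $4m^2$ parameters. As $T$ is general, $\rk\Phi\le4m$. Hence $\phi_1\otimes1-1\otimes\phi_2$ has rank at most $(2e+4)m$.

Triangularising $\phi_2$ makes this operator block triangular, with $m$ diagonal blocks of the form $\phi_1-\lambda$. So $\rk(\phi_1-\lambda_1)\le2e+4$ for some $\lambda_1$, and the first flattening of $T'-\lambda_1T$ has rank at most $\rho$. We get $\lambda_2$ and $\lambda_3$ by symmetry. If, say, $\lambda_1\ne\lambda_2$, then all matrices in $T(V_3^*)$ have rank at most $2\rho<m$, which is false for general $T$. This proves the claim.

Therefore $I_L^\perp=\langle T\rangle\oplus E$, where $E$ has a basis of tensors all of whose slices have rank at most $\rho$. Let $U_1\subset I_{(0,1,1)}^\perp$ be the span of the slices of $E$ in the first direction, and define $U_2$, $U_3$ similarly. Put $v=\dim U_1\le2m$. Since $U_1$ is spanned by matrices of rank at most $\rho$, it belongs to a family with at most $2\rho mv$ parameters. Lemma~\ref{lem:general} gives
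\[
 v-e\le\dim\bigl(U_1\cap T(V_1^*)\bigr)\le\frac{2\rho v}{m-3}.
\]
So $\dim U_a\le e\,(1+O(m^{-1/3}))$ for $a=1,2,3$.

Finally, consider leading monomials in the lexicographic order. Deleting the $a$-th factor from the leading monomial of an element of $E$ gives the leading monomial of an element of $U_a$. By the Loomis--Whitney inequality,
\[
 (m-1)^2\le(\dim E)^2\le\dim U_1\dim U_2\dim U_3\le e^3\,(1+O(m^{-1/3})),
\]
which is the required bound.
\end{proof}

\end{document}
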